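\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\dist}{dist}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof that greedy trees maximize spectral moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th spectral moment $\M_k(G)$ of a graph $G$ is the sum of the $k$-th powers of its eigenvalues. Andriantiana and Wagner proved that the greedy tree with degree sequence $D$ maximizes every $\M_k$ over all trees whose degree sequence equals $D$ or is majorized by it. We give a short, self-contained proof of their theorem, including its strict inequalities. The proof uses a single operation: two parts of a tree are laid on top of each other and replaced by their union and their intersection. By inclusion--exclusion, this does not decrease the number of closed walks of any length.
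\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ whose adjacency matrix $A(G)$ has eigenvalues $\lambda_1,\dots,\lambda_n$, the number
$$\M_k(G)=\lambda_1^k+\dots+\lambda_n^k$$
is called the $k$-th \emph{spectral moment}. Being the trace of $A(G)^k$, it counts the closed walks of length $k$ in $G$, each with a specified starting point. An inequality that holds for all moments carries over to many other invariants: if $f(x)=\sum_k a_kx^k$ converges everywhere, then
\begin{equation}\label{eq:Ef}
\E_f(G):=\sum_{i=1}^n f(\lambda_i)=\sum_{k\geq0}a_k\M_k(G).
\end{equation}
The choice $f(x)=e^x$ gives the \emph{Estrada index} $\EE(G)$.

Many extremal problems for trees with degree sequence $D$ are solved by the \emph{greedy tree} $G(D)$, in which the degrees are handed out from largest to smallest in breadth-first order. Examples are the spectral radius \cite{BL} and distance-based invariants \cite{SWW}; see \cite{ARW} for more, and for a general criterion. Andriantiana and Wagner \cite{AW} proved that $G(D)$ maximizes $\M_k$ for every $k$, and that it is the only maximizer for large even $k$. They also proved that $\M_k(G(B))\leq\M_k(G(D))$ when $D$ majorizes $B$, strictly so if $B\neq D$ and $k\geq4$ is even. This settled conjectures of Ili\'c and Stevanovi\'c \cite{IS} and of Gutman, Furtula, Markovi\'c and Gli\v{s}i\'c \cite{GFMG} on trees with given maximum degree.

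The proof in \cite{AW} sorts walks by the sequence of levels that they visit and establishes majorization inequalities for the resulting counts. Edge-rooted trees, strictness and the change of degree sequence each need a further argument, and the extremal tree is identified by quoting the ``semi-regular'' property of \cite{SzWW}. The only other treatment that we know, by Chen, Gray, Jin and Zhang \cite{CGJZ}, refines the theorem to closed walks with prescribed starting points and builds on the lemmas of \cite{AW}.

Here the inequalities and their strict forms all come from one lemma on unions and intersections of rooted trees, Lemma~\ref{lem:key}. We apply it to a fixed degree sequence in Section~\ref{sec:given}, and to majorization in Section~\ref{sec:diff}. No result on greedy trees or on counting walks in trees is quoted.

The operation is a form of \emph{polarization}, or two-point rearrangement. This classical device was applied to regular trees by Pruss \cite{P}, and recently to closed walks in the square lattice by Zhang \cite{Z}. Our version contains Csikv\'ari's generalized tree shift \cite{C} (see also \cite{BT}) as a special case, and it is related to the LS-switch of Csikv\'ari and Lin \cite{CL}. What makes it useful here is that it can be arranged to preserve the degree sequence. From \cite{AW} we keep three ideas: improving a tree until it is greedy, cutting it at the middle of a path, and changing a degree sequence one unit at a time.

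\section{Preliminaries}

Degree sequences are written in non-increasing order, and $|X|$ is the number of vertices of $X$. For degree sequences $B=(b_1,\dots,b_n)$ and $D=(d_1,\dots,d_n)$ of trees, we write $B\preccurlyeq D$, and say that $D$ \emph{majorizes} $B$, if $b_1+\dots+b_j\leq d_1+\dots+d_j$ for all $j$. For $j=n$, both sums are $2n-2$.

\begin{defn}
A \emph{breadth-first order} $v_1,\dots,v_n$ of a rooted tree lists the root $v_1$, then the children of $v_1$, then those of $v_2$, and so on. A tree is \emph{greedy} if $\deg v_1\geq\dots\geq\deg v_n$ for some root and some breadth-first order.
\end{defn}

A tree can be reconstructed from its degrees in breadth-first order. Hence the greedy tree $G(D)$ with degree sequence $D$ is unique up to isomorphism.

\begin{defn}
Let $u\neq v$ be vertices of a tree $T$. Delete the \emph{middle} of the path from $u$ to $v$, which is a vertex if the path has even length and an edge otherwise. The component $T_{uv}$ containing $u$ and the component $T_{vu}$ containing $v$ are the \emph{sides} of $u$ and $v$. Each side is rooted at its vertex nearest to the middle, so that $u$ and $v$ have the same depth.
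\end{defn}

Our first lemma tells us where a tree can be improved. It takes the place of the characterization of greedy trees by semi-regularity \cite{SWW,SzWW}.

\begin{lem}\label{lem:pair}
A tree $T$ that is not greedy has vertices $u,v$ with $\deg u<\deg v$ and $|T_{uv}|\geq|T_{vu}|$.
\end{lem}

\begin{proof}
Write $u\to v$ for $|T_{uv}|\geq|T_{vu}|$, and let $n=|T|$. Root $T$ at a centroid, that is, at a vertex whose removal leaves components of order at most $n/2$. Take a breadth-first order $v_1,\dots,v_n$ in which siblings with more descendants come first. Since $T$ is not greedy, there is a least $m$ with $\deg v_m<\deg v_{m+1}$. It suffices to show that $v_i\to v_{i+1}$ for $1\leq i\leq m$, and we do so by induction on $i$.

If $v_i$ is the parent of $v_{i+1}$, as happens for $i=1$, then the side of $v_{i+1}$ has at most $n/2$ vertices and the side of $v_i$ has all the others. If $v_i$ and $v_{i+1}$ are siblings, then $v_i\to v_{i+1}$ by the choice of the order.

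Otherwise $v_i$ and $v_{i+1}$ have parents $v_j$ and $v_l$ with $j<l<i$. By the minimality of $m$ we have $\deg v_{j+1}\geq\deg v_l\geq2$, so $v_{j+1}$ has a child. If $j+1<l$, this child would be listed between $v_i$ and $v_{i+1}$. Thus $l=j+1$. The path from $v_j$ to $v_{j+1}$ contains only these two vertices and ancestors of them, so it avoids $v_i$ and $v_{i+1}$. Extending it by one edge at each end therefore gives the path from $v_i$ to $v_{i+1}$. The two paths have the same middle and the same sides, so $v_j\to v_{j+1}$ implies $v_i\to v_{i+1}$.
\end{proof}

We also need two standard generating functions, both regarded as formal power series. For a graph $G$, let
$$L_G=\sum_{k\geq1}\M_k(G)\frac{x^k}{k}=-\log\det\big(I-xA(G)\big),$$
which is $0$ if $G$ has no vertices. For a tree $X$ with root $r$, let $C_X$ be the series in which the coefficient of $x^k$, for $k\geq0$, counts the closed walks of length $k$ starting at $r$. This is the $(r,r)$-entry of $(I-xA(X))^{-1}$, so Cramer's rule gives
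\begin{equation}\label{eq:cramer}
\log C_X=L_X-L_{X-r}.
\end{equation}
Thus the coefficient of $x^k/k$ in $\log C_X$ counts the closed walks of length $k$ that \emph{visit} $r$.

\begin{lem}\label{lem:glue}
Let $T$ be formed from disjoint rooted trees $R,X_1,\dots,X_m$ by joining the root of $R$ to the root of each $X_i$, and put $\Phi(t)=-\log(1-t)=\sum_{j\geq1}t^j/j$. Then
$$L_T=L_R+\sum_iL_{X_i}+\Phi\Big(x^2C_R\sum_iC_{X_i}\Big).$$
\end{lem}

\begin{proof}
Root $T$ at the root $r$ of $R$. A closed walk from $r$ splits uniquely into a closed walk in $R$ and a sequence of blocks. Each block consists of a step into some $X_i$, a closed walk in $X_i$, the step back to $r$, and a closed walk in $R$. Hence $C_T=C_R/(1-x^2C_R\sum_iC_{X_i})$. Now take logarithms, and use \eqref{eq:cramer} and $L_{T-r}=L_{R-r}+\sum_iL_{X_i}$.
\end{proof}

Inequalities between power series are meant coefficientwise. For series with nonnegative coefficients, they are preserved by sums and products. If the constant terms vanish, they are therefore preserved by $\exp$ and $\Phi$ as well.

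\section{Trees with given degree sequence}\label{sec:given}

\subsection{Union and intersection}

Let $\U$ be the infinite tree of all finite words over the alphabet $\{0,1,2,\dots\}$. Its root is the empty word $\varepsilon$, and the children of a word $w$ are $w0,w1,w2,\dots$. If two subtrees of $\U$ contain the root, then their union and intersection are again subtrees that contain the root.

\begin{defn}
Let $u\neq v$ be vertices of a tree $T$. An \emph{overlay} identifies the sides $T_{uv}$ and $T_{vu}$ with subtrees $X$ and $Y$ of $\U$, sending both roots to $\varepsilon$. The \emph{polarized tree} $T'$ is obtained from $T$ by putting $X\cup Y$ in the place of $X$ and $X\cap Y$ in the place of $Y$, root for root (see Figure~\ref{fig:pol}).
\end{defn}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,
  dot/.style={fill=black,circle,inner sep=1.5pt},
  every label/.style={font=\small}]
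\node[dot,label=above:{$\varepsilon$}] (a) at (0,2) {};
\node[dot,label=left:{$u=1$}] (a1) at (-0.5,1) {};
\node[dot,label=right:{$2$}] (a2) at (0.5,1) {};
\node[dot,label=right:{$21$}] (a21) at (0.5,0) {};
\node[dot,label=above:{$\varepsilon$}] (b) at (3.4,2) {};
\node[dot,label=left:{$v=1$}] (b1) at (2.9,1) {};
\node[dot,label=right:{$2$}] (b2) at (3.9,1) {};
\node[dot,label=left:{$11$}] (b11) at (2.9,0) {};
\draw (a1)--(a)--(a2)--(a21) (a)--(b) (b2)--(b)--(b1)--(b11);
\node at (0,-0.7) {$X$};
\node at (3.4,-0.7) {$Y$};
\draw[->] (5.2,1)--(6.4,1);
\node[dot,label=above:{$\varepsilon$}] (c) at (8.2,2) {};
\node[dot,label=left:{$1$}] (c1) at (7.7,1) {};
\node[dot,label=right:{$2$}] (c2) at (8.7,1) {};
\node[dot,label=left:{$11$}] (c11) at (7.7,0) {};
\node[dot,label=right:{$21$}] (c21) at (8.7,0) {};
\node[dot,label=above:{$\varepsilon$}] (d) at (11.2,2) {};
\node[dot,label=left:{$1$}] (d1) at (10.7,1) {};
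\node[dot,label=right:{$2$}] (d2) at (11.7,1) {};
\draw (c11)--(c1)--(c)--(c2)--(c21) (c)--(d) (d1)--(d)--(d2);
\node at (8.2,-0.7) {$X\cup Y$};
\node at (11.2,-0.7) {$X\cap Y$};
\end{tikzpicture}
\caption{A tree $T$ with an overlay (left) and the polarized tree $T'$ (right).}
\label{fig:pol}
\end{figure}

\begin{lem}\label{lem:key}
For every overlay and every $k\geq0$ we have $\M_k(T)\leq\M_k(T')$. If $p\in X\setminus Y$ and $q\in Y\setminus X$, then the inequality is strict for all even $k\geq2\dist_{\U}(p,q)$.
\end{lem}

\begin{proof}
The trees $T$ and $T'$ have the same order, which settles $k=0$. Fix any family of walks of length $k\geq1$ in $\U$, and let $N(Z)$ be the number of its members that lie in the subtree $Z$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
N(X\cup Y)+N(X\cap Y)-N(X)-N(Y)
\end{equation}
counts the members that lie in $X\cup Y$ but in neither $X$ nor $Y$. In particular, it is nonnegative. We apply this to all closed walks, to those that start at the root, and to those that visit the root, and obtain
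\begin{align}
L_X+L_Y&\leq L_{X\cup Y}+L_{X\cap Y},\label{eq:L}\\
C_X+C_Y&\leq C_{X\cup Y}+C_{X\cap Y},\label{eq:sum}\\
\log C_X+\log C_Y&\leq\log C_{X\cup Y}+\log C_{X\cap Y}.\notag
\end{align}
The logarithms have nonnegative coefficients by \eqref{eq:cramer}, so exponentiating the last line gives
\begin{equation}\label{eq:prod}
C_XC_Y\leq C_{X\cup Y}C_{X\cap Y}.
\end{equation}

If the middle of the path from $u$ to $v$ is an edge, then Lemma~\ref{lem:glue} reads
$$L_T=L_X+L_Y+\Phi\big(x^2C_XC_Y\big).$$
If it is a vertex, let $R$ be the part of $T$ outside the two sides, rooted at that vertex. Then
$$L_T=L_X+L_Y+L_R+\Phi\big(x^2C_R(C_X+C_Y)\big).$$
The same formulas, with $X\cup Y$ and $X\cap Y$ for $X$ and $Y$, give $L_{T'}$. By \eqref{eq:prod} and \eqref{eq:sum} respectively, we find in both cases that
$$L_{T'}-L_T\geq L_{X\cup Y}+L_{X\cap Y}-L_X-L_Y.$$
The right side is nonnegative by \eqref{eq:L}. By \eqref{eq:ie}, its coefficient of $x^k$ is positive as soon as a closed walk of length $k$ in $X\cup Y$ visits both $p$ and $q$. For even $k\geq2\dist_{\U}(p,q)$ there is such a walk: go from $p$ to $q$ and back, and spend the remaining steps on one edge.
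\end{proof}

To control the degrees, we choose the overlay as follows.

\begin{defn}
In both sides, number the children of each vertex consecutively from $1$. A child that lies on the path from the root to $u$ or $v$ gets the number $1$. Send each vertex to the word formed by the numbers on the path from the root to it. We call this a \emph{standard overlay}. It sends $u$ and $v$ to the same word $z=1\cdots1$, which may be empty.
\end{defn}

\begin{lem}\label{lem:deg}
Suppose that, in some overlay, the children of a word $w$ are $w1,\dots,wa$ in $X$ and $w1,\dots,wc$ in $Y$, where $a,c\geq0$. Then the vertices labeled $w$ have the same degrees in $T'$ as in $T$, up to order. In particular, a standard overlay preserves the degree sequence.
\end{lem}

\begin{proof}
In $T$ and in $T'$, the degree of a vertex of either side, including its root, is one more than its number of children. If $w$ lies in both $X$ and $Y$, it has $\max(a,c)$ children in $X\cup Y$ and $\min(a,c)$ children in $X\cap Y$. If it lies in just one of them, it keeps its children in $X\cup Y$ and does not occur in $X\cap Y$. Degrees outside the two sides do not change.
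\end{proof}

\subsection{Main result}

\begin{thm}[Andriantiana and Wagner \cite{AW}]\label{thm:main}
Let $T$ be a tree of order $n$ with degree sequence $D$. Then
$$\M_k(T)\leq\M_k(G(D))$$
for every $k\geq0$. If $T$ is not isomorphic to $G(D)$, then the inequality is strict for all even $k\geq2n$.
\end{thm}

\begin{proof}
Suppose that $T$ is not greedy. Take $u,v$ from Lemma~\ref{lem:pair} and a standard overlay of their sides. Since $\deg u<\deg v$, the word $z$ has a child $q\in Y\setminus X$. Since $|X|\geq|Y|$, there must also be a word $p\in X\setminus Y$. Clearly $\dist_{\U}(p,q)<|X\cup Y|<n$. By Lemmas~\ref{lem:key} and~\ref{lem:deg}, the tree $T'$ has degree sequence $D$ and satisfies $\M_k(T)\leq\M_k(T')$ for all $k$, strictly for even $k\geq2n$.

Repeat this step for as long as the tree is not greedy. Each step increases $\M_{2n}$, and there are only finitely many trees of order $n$, so we arrive at $G(D)$.
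\end{proof}

\subsection{Consequences of the main result}

The odd moments of a tree vanish. As in \cite{AW}, Theorem~\ref{thm:main} and \eqref{eq:Ef} therefore yield the following.

\begin{cor}
Let $f(x)=\sum_ka_kx^k$ be an everywhere convergent real power series with $a_k\geq0$ for even $k$. Every tree $T$ with degree sequence $D$ satisfies $\E_f(T)\leq\E_f(G(D))$. If $a_k>0$ for infinitely many even $k$, as for the Estrada index, then equality forces $T$ to be isomorphic to $G(D)$.
\end{cor}

\section{Trees with different degree sequences}\label{sec:diff}

If one child in a standard overlay is renumbered, then polarization moves one unit of degree from $v$ to $u$.

\begin{lem}\label{lem:move}
Let $u\neq v$ be vertices of a tree $T$ with $\deg u\geq\deg v\geq2$. There is a tree $T'$ with the same degrees as $T$, except that $\deg u$ and $\deg v$ are replaced by $\deg u+1$ and $\deg v-1$, such that $\M_k(T)\leq\M_k(T')$ for all $k\geq0$, strictly for even $k\geq4$.
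\end{lem}

\begin{proof}
In a standard overlay, $z$ has children $z1,\dots,za$ in $X$ and $z1,\dots,zc$ in $Y$, where $a=\deg u-1$ and $c=\deg v-1$, so that $a\geq c\geq1$. Change $Y$ by moving the branch at $zc$ to $z0$, that is, by replacing the prefix $zc$ with $z0$ in every word that has it. Now $z$ has $a+1$ children in $X\cup Y$ and $c-1$ children in $X\cap Y$, while Lemma~\ref{lem:deg} applies to every other word. So the polarized tree $T'$ has the required degrees. The words $za\in X\setminus Y$ and $z0\in Y\setminus X$ are at distance $2$, and Lemma~\ref{lem:key} gives the inequalities.
\end{proof}

\begin{thm}[Andriantiana and Wagner \cite{AW}]\label{thm:maj}
Let $B\preccurlyeq D$ be degree sequences of trees of order $n$. Then
$$\M_k(G(B))\leq\M_k(G(D))$$
for every $k\geq0$. If $B\neq D$, then the inequality is strict for all even $k\geq4$.
\end{thm}

\begin{proof}
We use induction on $\sum_i|d_i-b_i|$, the case $B=D$ being trivial. Let $l$ be the first index at which the partial sums of $B$ and $D$ differ, and let $m>l$ be the first index at which they agree again. Then $b_l<d_l$ and $b_m>d_m\geq1$. Form $B'$ from $B$ by adding $1$ to $b_l$ and subtracting $1$ from $b_m$. This sequence is non-increasing, because
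$$b_{l-1}=d_{l-1}\geq d_l>b_l\quad\text{if }l>1,\qquad b_m>d_m\geq d_{m+1}\geq b_{m+1}\quad\text{if }m<n.$$
Only the partial sums with indices $l,\dots,m-1$ have changed. They have grown by $1$ and were smaller than those of $D$, so $B'\preccurlyeq D$.

Since $b_l\geq b_m\geq2$, Lemma~\ref{lem:move} turns $G(B)$ into a tree $T'$ with degree sequence $B'$. As $B'$ is closer to $D$ than $B$ is, that lemma, Theorem~\ref{thm:main} and the induction hypothesis give
$$\M_k(G(B))\leq\M_k(T')\leq\M_k(G(B'))\leq\M_k(G(D)),$$
where the first inequality is strict for even $k\geq4$.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:maj} show that $G(D)$ maximizes every spectral moment over all trees whose degree sequence is majorized by $D$. For example, let $n>\Delta\geq2$. The \emph{Volkmann tree} is the greedy tree of order $n$ with degree sequence $(\Delta,\dots,\Delta,r,1,\dots,1)$, where $1\leq r<\Delta$. The $j$-th partial sum of this sequence is $\min(j\Delta,n+j-2)$, which no tree of order $n$ and maximum degree $\Delta$ can exceed. We thus recover the statements conjectured in \cite{GFMG,IS} and first proved in \cite{AW}.

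\begin{cor}
Among all trees of order $n$ and maximum degree $\Delta$, the Volkmann tree maximizes every spectral moment, and it is the only tree that maximizes the Estrada index.
\end{cor}

\end{document}
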